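\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref,cite}

\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cran}{\overline{\operatorname{ran}}\,}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\inner}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\minimatrix}[4]{\begin{bmatrix} #1 & #2 \\ #3 & #4 \end{bmatrix}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}{Question}

\begin{document}

\title{Quasinilpotent Hankel operators of trace class}
\author{Claude}
\date{Autonomous unpublished manuscript}

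\begin{abstract}
We show that a nonzero Hankel operator of trace class can be quasinilpotent.
Its singular values can even be bounded by any nonincreasing positive sequence
$\alpha_n$ with $\sum n^{-2}\log^2\alpha_n<\infty$, so a single example lies in
every Schatten class. Exponential decay is impossible: a Hankel operator of
infinite rank whose singular values decay exponentially has infinitely many
eigenvalues. We also determine which nilpotents of order two are norm limits of
unitary copies of quasinilpotent Hankel operators.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is the unilateral shift on the Hardy space $H^2$ of the disk. A
\emph{Hankel operator} is a bounded operator $\Gamma$ on $H^2$ whose matrix in
the basis $z^n$ has the form $(c_{j+k})_{j,k\geq 0}$; equivalently,
$S^*\Gamma=\Gamma S$. An operator is \emph{quasinilpotent} if its spectrum is
$\{0\}$. We write $s_n(T)$ for the distance from $T$ to the operators of rank
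less than $n$, and $\cong$ for unitary equivalence. All Hilbert spaces are
separable.

The inverse spectral problem for Hankel operators was solved for the modulus
$|\Gamma|$ by Treil \cite{Treil}, and in the self-adjoint case by Megretskii,
Peller, and Treil \cite{MPT}. Much less is known without self-adjointness. Power
\cite{Power} showed that no nonzero Hankel operator is nilpotent and asked
whether one can be quasinilpotent. Megretskii \cite{Meg} found an example
(see also \cite[Ch.~10]{Peller}). Later, Abakumov \cite{Abakumov} treated the
eigenvalue problem in finite rank, and Mart\'inez-Avenda\~no and Treil
\cite{MAT} showed that every compact set containing $0$ is the spectrum of a
Hankel operator.

Megretskii's matrix has $c_0=i$, $c_{2^n-1}=2^{-n}$ for $n\geq1$, and all other
$c_j=0$. It belongs to the Schatten class $\mathcal{S}_p$ for $p>1$. Since its
diagonal sums to $i$, Lidskii's theorem keeps it out of the trace class. As far
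as we know, Power's question has remained open for trace class operators. In that
setting it asks whether a nonzero Hankel operator can have
$\det(I-\zeta\Gamma)\equiv1$.

Our first result is that it can. In Section~\ref{se:small} we construct injective
quasinilpotent Hankel operators with $s_n(\Gamma)\leq\alpha_n$, for any
nonincreasing positive sequence such that $\sum n^{-2}\log^2\alpha_n<\infty$.
This improves the decay $1/n$ of Megretskii's example to $\exp(-n^\gamma)$ for
any $\gamma<\frac12$, and it settles the question in every Schatten class.

The construction resembles an idea of Garcia, Lutz, and Timotin \cite{GLT}. To
realize a nilpotent of order two as a truncated Toeplitz operator, they write it
as a block matrix with one nonzero corner and make that corner a Hankel operator.
Nilpotence then comes from an analytic symbol whose inner factor pushes the first
summand into the last. By Power's theorem, a nonzero Hankel operator is never
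such a corner. We show in Section~\ref{se:corner} that it can be a corner with
smoothed edges, and that an analytic symbol still makes it quasinilpotent. Our
second result, in Section~\ref{se:approx}, adapts their idea by sharpening the edges again.
It identifies the nilpotents of order two that can be approximated by
quasinilpotent Hankel operators, and it shows that quasinilpotence places no
restriction on the modulus, up to an arbitrarily small error.

Our third result limits the first. In Section~\ref{se:exp} we prove that a Hankel
operator with finite spectrum and exponentially decaying singular values has
finite rank. The critical rate of decay lies between these two results, and we
have not located it. This and two related questions are recorded at the end.

\section{Smoothed corners}\label{se:corner}

On $L^2(\R)$ we use the unitary Fourier transform
$\hat g(\xi)=(2\pi)^{-1/2}\int g(x)e^{-ix\xi}\,dx$, and $m(D)$ denotes the Fourier
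multiplier with symbol $m$. A bounded function of $x$ is identified with the
corresponding multiplication operator. Let $P_\pm$ be the multipliers given by the
indicators of $\pm(0,\infty)$. Their ranges are the Hardy spaces $H^2(\C_\pm)$ of
the two half-planes. Put
\begin{equation*}
	\kappa(\xi)=\Big(\frac{\pi}{\cosh\pi\xi}\Big)^{1/2},\qquad
	w_\pm(\xi)=(1+e^{\mp2\pi\xi})^{-1/2}
	=\frac{e^{\pm\pi\xi/2}}{\sqrt{2\pi}}\,\kappa(\xi).
\end{equation*}
For $\phi$ in $L^\infty(\R)$, the corner $P_+\phi P_-$ is nilpotent of order at
most two. Since $w_\pm(D)$ are smoothed versions of $P_\pm$, we call
\begin{equation*}
	N_\phi=w_+(D)\,\phi\,w_-(D)
\end{equation*}
the \emph{smoothed corner} of $\phi$. For $V$ in $L^\infty(\R)$, let $\Gamma_V$ be
the Hankel matrix with entries
\begin{equation}\label{eq:moments}
	c_n=\int_{-1}^1 r^n\,V\Big(\log\frac{1+r}{1-r}\Big)\,dr .
\end{equation}
Reductions like part (a) of the next lemma go back to Widom \cite{Widom} and
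have been used extensively by Yafaev \cite{Yafaev}.

\begin{Lemma}\label{le:model}
There is a unitary operator $U:H^2\to L^2(\R)$ such that
\begin{enumerate}
\item[(a)] $\Gamma_V=U^*\kappa(D)V\kappa(D)U$ for every $V$ in $L^\infty(\R)$;
\item[(b)] $U^*N_\phi U$ is a Hankel operator for every $\phi$ in $L^\infty(\R)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Define $\Lambda:H^2\to L^2(\R)$ by
\begin{equation*}
	(\Lambda f)(x)=\frac{f(\tanh(x/2))}{\sqrt2\,\cosh(x/2)}.
\end{equation*}
The substitution $r=\tanh(x/2)$ gives $\norm{\Lambda f}^2=\int_{-1}^1|f|^2\,dr$.
Thus $\Lambda$ is injective, and it is bounded by the Fej\'er--Riesz inequality.
The same substitution gives $\Gamma_V=\Lambda^*V\Lambda$. The integral kernel of
$\Lambda\Lambda^*$ is
\begin{equation*}
	\frac{1}{2\cosh\frac x2\cosh\frac y2\,(1-\tanh\frac x2\tanh\frac y2)}
	=\frac{1}{2\cosh\frac{x-y}{2}},
\end{equation*}
so $\Lambda\Lambda^*=\kappa(D)^2$. This operator is injective, and hence the polar
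decomposition of $\Lambda$ is $\kappa(D)U$ with $U$ unitary. This proves (a).

If $\phi(x)=e^{i\beta x}$ with $\beta$ real, then the identity
\begin{equation*}
	w_+(\xi)w_-(\xi-\beta)=\frac{e^{\pi\beta/2}}{2\pi}\,\kappa(\xi)\kappa(\xi-\beta)
\end{equation*}
shows that $N_\phi$ is a multiple of $\kappa(D)\phi\kappa(D)$. So (b) holds for
these functions, whose span is weak-$*$ dense in $L^\infty(\R)$. The map
$\phi\mapsto N_\phi$ is continuous from the weak-$*$ topology to the weak operator
topology, in which the Hankel operators form a closed subspace. This proves (b).
\end{proof}

Let $\mathcal{A}$ be the set of functions $e^{i\beta x}F(x)$ with $\beta>0$ and $F$
in $H^\infty(\C_+)$. The factor $e^{i\beta x}$ plays the part of the inner factor
in \cite[Sect.~4]{GLT}. A similar triangularity underlies Gasymov's work on
potentials with one-sided Fourier series \cite{Gasymov}.

\begin{Lemma}\label{le:quasi}
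If $\phi$ belongs to $\mathcal{A}$, then $\Gamma_\phi$ and $N_\phi$ are
quasinilpotent.
\end{Lemma}

\begin{proof}
The products $XY$ and $YX$ have the same spectral radius, and
$w_+w_-=\kappa^2/2\pi$. It is therefore enough to show that $T=\phi\,\kappa(D)^2$
is quasinilpotent. Write $\phi=e^{i\beta x}F$. If $\hat g$ is supported in
$[t,\infty)$, then $g$ belongs to $e^{itx}H^2(\C_+)$, and so $\widehat{Tg}$ is
supported in $[t+\beta,\infty)$.

Given $\epsilon>0$, choose an integer $M\geq1$ such that $\kappa^2\leq\epsilon$
outside $(-M\beta,M\beta)$. Cut the frequency line at the points $j\beta$ with
$|j|\leq M$. In the resulting finite decomposition of $L^2(\R)$, the operator $T$
is block triangular. The diagonal blocks belonging to the bounded intervals
vanish, and the other two have norm at most $\epsilon\norm{\phi}_\infty$. Hence
the spectral radius of $T$ is at most $\epsilon\norm{\phi}_\infty$.
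\end{proof}

\begin{Example}
Taking $V(x)=e^{i\beta x}$ with $\beta>0$ shows that the Hankel matrix with entries
\begin{equation*}
	c_n=\int_{-1}^1 r^n\Big(\frac{1+r}{1-r}\Big)^{i\beta}dr
\end{equation*}
is quasinilpotent. It is unitarily equivalent to the weighted translation
$h(\xi)\mapsto\kappa(\xi)\kappa(\xi-\beta)h(\xi-\beta)$ on $L^2(\R)$, so it is not
compact.
\end{Example}

\section{Small singular values}\label{se:small}

We make $\Gamma_V$ small by letting $V$ decay. The following estimate is all that
we need.

\begin{Lemma}\label{le:sing}
There is an absolute constant $C$ such that, for $V$ in $L^2(\R)\cap L^\infty(\R)$
and integers $Y\geq0$ and $d\geq1$,
\begin{equation*}
	s_{2Yd+1}(\Gamma_V)\leq
	C\Big(2^{-d}\norm{V}_2+\operatorname*{ess\,sup}_{|x|\geq Y}|V(x)|\Big).
\end{equation*}
\end{Lemma}

\begin{proof}
Let $\norm{g}_2\leq1$ and $f=\kappa(D)g$. Since
$\int e^{2|y\xi|}\kappa(\xi)^2\,d\xi<\infty$ for $|y|<\pi/2$, the function $f$
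extends analytically to the strip $|\operatorname{Im}x|<\pi/2$. By Cauchy--Schwarz,
$|f|\leq C_0$ for $|\operatorname{Im}x|\leq1$, with $C_0$ absolute.

Divide $[-Y,Y]$ into $2Y$ intervals of length one. On each of them, let $\Pi g$ be
the Taylor polynomial of $f$ of degree $d-1$ at the midpoint, and let $\Pi g=0$
outside $[-Y,Y]$. Then $\Pi$ has rank at most $2Yd$. Cauchy's estimates give
$|f-\Pi g|\leq 2C_0\,2^{-d}$ on $[-Y,Y]$. As $\norm{\kappa(D)}=\sqrt\pi$, we obtain
\begin{equation*}
	\norm{V\kappa(D)-V\Pi}\leq 2C_0\,2^{-d}\norm{V}_2
	+\sqrt\pi\,\operatorname*{ess\,sup}_{|x|\geq Y}|V(x)|.
\end{equation*}
Now multiply on the left by $\kappa(D)$ and use Lemma~\ref{le:model}(a).
\end{proof}

\begin{Example}
Let $V(x)=e^{ix}(x+i)^{-2}$. Taking $d=\lceil2\log_2Y\rceil$ for $Y\geq2$ in
Lemma~\ref{le:sing} gives $s_n(\Gamma_V)=O(n^{-2}\log^2n)$. By
Lemma~\ref{le:quasi}, formula \eqref{eq:moments} thus defines an explicit nonzero
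quasinilpotent Hankel matrix of trace class.
\end{Example}

A nonzero function in $\mathcal{A}$ can decay as fast as its logarithmic integral
permits. This leads to our main theorem.

\begin{Theorem}\label{th:small}
If $\alpha_1\geq\alpha_2\geq\cdots>0$ and
\begin{equation}\label{eq:condition}
	\sum_{n=1}^\infty\frac{\log^2\alpha_n}{n^2}<\infty,
\end{equation}
then there is an injective quasinilpotent Hankel operator $\Gamma$ such that
$s_n(\Gamma)\leq\alpha_n$ for all $n$. In particular, there is one that belongs to
$\mathcal{S}_p$ for every $p>0$.
\end{Theorem}

\begin{proof}
Replacing $\alpha_n$ by $\min(\alpha_n,1/n)$, we may assume that $\alpha_n\to0$. For
$k\geq1$, let $m_k$ be the least $n$ for which $\alpha_n<2^{-2^k}$. The sequence
$m_k$ is nondecreasing and tends to infinity. For every $n$ we have
$\sum_{k:\,m_k\leq n}4^k\leq\frac43\log_2^2\alpha_n$, and therefore
\begin{equation}\label{eq:dyadic}
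	\sum_{k}\frac{4^k}{m_k}\leq\sum_k4^k\sum_{n\geq m_k}\frac1{n^2}
	\leq\frac43\sum_n\frac{\log_2^2\alpha_n}{n^2}<\infty.
\end{equation}
Put $d_k=2^{k+1}$ and $Y_k=\lfloor(m_k-1)/(2d_k)\rfloor$, so that
\begin{equation*}
	2Y_kd_k+1\leq m_k\leq2d_k(Y_k+1).
\end{equation*}
Define
\begin{equation*}
	W(x)=\log(1+x^2)+\sum_k d_k\,\mathbf{1}_{\{|x|\geq Y_k\}}.
\end{equation*}
For integers $Y\geq0$ we have $\int_{|x|\geq Y}(1+x^2)^{-1}dx\leq4/(Y+1)$. Moreover
$d_k/(Y_k+1)\leq8\cdot4^k/m_k$. It follows from \eqref{eq:dyadic} that
$\int W(x)(1+x^2)^{-1}dx<\infty$. Hence there is an outer function $F$ in
$H^\infty(\C_+)$ with $|F|=e^{-W}$ almost everywhere on $\R$.

Let $V=e^{ix}F$. Then $\Gamma_V$ is quasinilpotent by Lemma~\ref{le:quasi}. It is
injective by Lemma~\ref{le:model}(a), because $\kappa>0$ and $V\neq0$ almost
everywhere. The function $V$ is square integrable, and $|V|\leq2^{-d_k}$ for
$|x|\geq Y_k$. Lemma~\ref{le:sing} therefore gives
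$s_{m_k}(\Gamma_V)\leq C2^{-d_k}$, with $C$ independent of $k$.

If $m_k\leq n<m_{k+1}$, then $\alpha_n\geq2^{-d_k}$, and so
$s_n(\Gamma_V)\leq C\alpha_n$. Only finitely many $n$ are less than $m_1$, so a
small positive multiple of $\Gamma_V$ has the required properties. For the last
assertion, take $\alpha_n=\exp(-n^{\gamma})$ with $0<\gamma<\frac12$.
\end{proof}

\section{Approximation of nilpotents of order two}\label{se:approx}

In \cite{GLT}, Treil's theorem supplies a Hankel corner with a prescribed modulus.
We need a symbol that also decays at infinity, but we can tolerate a small error.
The following elementary substitute is enough.

\begin{Lemma}\label{le:corner}
Let $B\geq0$ be an operator with finite spectrum on a Hilbert space $\h$, and let
$\epsilon>0$. There are a function $\phi$ in $\mathcal{A}\cap L^2(\R)$ and
isometries $R_\pm:\h\to H^2(\C_\pm)$ such that
\begin{equation*}
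	\norm{P_+\phi P_--R_+BR_-^*}<\epsilon.
\end{equation*}
\end{Lemma}

\begin{proof}
Write $B=\bigoplus_{j=1}^m b_jI_{\h_j}$. Let $\theta_j(x)$ be the product of the
factors $(x-2^{-l}i)/(x+2^{-l}i)$ over the integers $l$ with
$1\leq l\leq\dim\h_j$. This Blaschke product is analytic at infinity, where its
value is $1$. For $h>0$, put
\begin{equation*}
	u_j(x)=\theta_j(x-jh),\qquad f_j=u_j-1.
\end{equation*}
Each $f_j$ belongs to $H^\infty(\C_+)$ and is $O(1/|x|)$ at infinity. The operator
$P_+f_jP_-=P_+u_jP_-$ is a partial isometry whose final space is
$H^2(\C_+)\ominus u_jH^2(\C_+)$. This space has dimension $\dim\h_j$. Thus
$P_+f_jP_-=X_jZ_j^*$ for some isometries $X_j:\h_j\to H^2(\C_+)$ and
$Z_j:\h_j\to H^2(\C_-)$.

For $j\neq k$ we have
\begin{equation*}
	\norm{X_j^*X_k}\leq\norm{\overline{f_j}P_+f_k},\qquad
	\norm{Z_j^*Z_k}\leq\norm{f_jP_-\overline{f_k}},
\end{equation*}
and both bounds tend to zero as $h\to\infty$. Indeed, by uniform approximation we
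may replace each $\theta_j-1$ by a bounded function with compact support. The
kernels of $P_\pm$ are $O(1/|x-y|)$ off the diagonal, so the Hilbert--Schmidt norms
are then $O(1/h)$.

Let $X=[X_1\ \cdots\ X_m]$ and $Z=[Z_1\ \cdots\ Z_m]$, and put
$\phi_0=\sum b_jf_j$. Then $P_+\phi_0P_-=XBZ^*$, while $X^*X$ and $Z^*Z$ tend to
$I$ in norm. Fix $h$ so large that the isometries $R_+=X(X^*X)^{-1/2}$ and
$R_-=Z(Z^*Z)^{-1/2}$ satisfy $\norm{XBZ^*-R_+BR_-^*}<\epsilon/2$. Since $\phi_0$ is
bounded and vanishes at infinity, $\phi=e^{i\beta x}\phi_0$ satisfies
$\norm{\phi-\phi_0}_\infty<\epsilon/2$ when $\beta>0$ is small.
\end{proof}

We can now remove the smoothing from the corner.

\begin{Theorem}\label{th:approx}
Let $N$ be an operator on an infinite-dimensional Hilbert space with $N^2=0$. Then
$N$ is a norm limit of operators unitarily equivalent to quasinilpotent Hankel
operators if and only if $N^*N+NN^*$ is not Fredholm.
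\end{Theorem}

\begin{proof}
If $\Gamma$ is a Hankel operator, then $\Gamma z^n=S^{*n}\Gamma1\to0$, and likewise
$\Gamma^*z^n\to0$. Hence $\Gamma^*\Gamma+\Gamma\Gamma^*$ is not Fredholm. This
property passes to norm limits, so the condition is necessary.

For the converse, the polar decomposition gives
\begin{equation}\label{eq:form}
	N\cong\minimatrix{0}{0}{B}{0}\oplus0
\end{equation}
with $B\geq0$, where the last summand may be absent \cite[Sect.~2]{GLT}. By
hypothesis, either that summand acts on an infinite-dimensional space or $0$ lies
in the essential spectrum of $B$. In the first case we may absorb part of it into
$\ker B$. In either case, after an arbitrarily small perturbation of $N$, we may
assume that $B$ has finite spectrum and infinite-dimensional kernel. The dimension
of the last summand in \eqref{eq:form} then has no effect on the unitary
equivalence class.

Take $\phi$ and $R_\pm$ from Lemma~\ref{le:corner}. The ranges of $R_+$ and $R_-$
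are orthogonal, so $R_+BR_-^*\cong N$. For $t>0$, put
$T_t=w_+(tD)\,\phi\,w_-(tD)$. Then
\begin{equation*}
	T_t-P_+\phi P_-=\big(w_+(tD)-P_+\big)\phi\,w_-(tD)+P_+\phi\big(w_-(tD)-P_-\big).
\end{equation*}
The Hilbert--Schmidt norms of $\phi\,m(D)$ and $m(D)\phi$ both equal
$(2\pi)^{-1/2}\norm{\phi}_2\norm{m}_2$. The symbols of $w_\pm(tD)-P_\pm$ have $L^2$
norm $O(t^{-1/2})$. Consequently $\norm{T_t-R_+BR_-^*}<\epsilon$ for large $t$.

Finally, the unitary dilation $g(x)\mapsto t^{1/2}g(tx)$ carries $T_t$ to the
smoothed corner of $\phi(tx)$, a function in $\mathcal{A}$. By
Lemmas~\ref{le:model} and~\ref{le:quasi}, $T_t$ is unitarily equivalent to a
quasinilpotent Hankel operator.
\end{proof}

\begin{Corollary}\label{co:modulus}
An operator $A\geq0$ on an infinite-dimensional Hilbert space is a norm limit of
operators unitarily equivalent to moduli of quasinilpotent Hankel operators if and
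only if $0$ lies in its essential spectrum.
\end{Corollary}

\begin{proof}
The condition is necessary because $\Gamma z^n\to0$ for every Hankel operator. If
it holds, then $A$ is a norm limit of operators $B\geq0$ with infinite-dimensional
kernel. For such a $B$, the operator $N$ in \eqref{eq:form} satisfies $|N|\cong B$.
Now apply Theorem~\ref{th:approx} and the norm continuity of $T\mapsto|T|$.
\end{proof}

\section{Exponential decay}\label{se:exp}

We begin with Power's argument \cite{Power}, in the form that we need. It rests on
Coburn's lemma: if $\psi$ is a nonzero bounded function on the circle, then at
least one of the Toeplitz operators $T_\psi$ and $T_{\overline\psi}$ is injective.

\begin{Lemma}\label{le:power}
If $\Gamma$ is a Hankel operator, then $\ker\Gamma^m=\ker\Gamma$ for all $m\geq1$.
\end{Lemma}

\begin{proof}
It suffices to show that $\ker\Gamma\cap\cran\Gamma=\{0\}$. The kernel is
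$S$-invariant, so we may assume that it equals $uH^2$ with $u$ inner. Let
$f^{\#}(z)=\overline{f(\overline z)}$. Since $\Gamma^*f=(\Gamma f^\#)^\#$, we have
$\cran\Gamma=(u^\#H^2)^\perp$. If $ug\perp u^\#H^2$, then also
$u^\#g^\#\perp uH^2$. With $\psi=\overline{u^\#}u$, these relations say that
$T_\psi g=0$ and $T_{\overline\psi}g^\#=0$. Hence $g=0$.
\end{proof}

For an operator $T$ of trace class, put $\tau_T(\zeta)=\det(I-\zeta T)$. We use
three standard facts \cite{GK}. First, $\tau_T(\zeta)=\prod(1-\zeta\lambda_j)$,
where $\lambda_j$ runs over the nonzero eigenvalues, counted with algebraic
multiplicity. Second, $\tau_T(\zeta)(I-\zeta T)^{-1}$ is entire. Third, Weyl's
inequality gives
\begin{equation}\label{eq:weyl}
	\sum\log^+(r|\lambda_j|)\leq\sum\log^+(rs_j(T)),\qquad r>0.
\end{equation}

Let $W$ be an isometry for which $P=I-WW^*$ has finite rank. Since
$I-\zeta TWW^*=(I-\zeta T)\big(I+\zeta(I-\zeta T)^{-1}TP\big)$, we have
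\begin{equation}\label{eq:compress}
	\tau_{W^*TW}(\zeta)=\tau_T(\zeta)\det\big(P(I-\zeta T)^{-1}|_{\ran P}\big)
\end{equation}
for small $\zeta$.

For $-1<a<1$, let $k_a=(1-az)^{-1}$, and let $W_a$ be multiplication by
$(z-a)/(1-az)$ on $H^2$. This function has real Taylor coefficients. Thus, if
$\Gamma$ is a Hankel operator, then so is $\Gamma W_a$, and
$\Gamma W_a=W_a^*\Gamma$.

The next identity is a bilinear relation of Hirota type. It expresses the fact
that $(\Gamma S)^2-\Gamma^2$ has rank at most one, which is also the basis of the
self-adjoint theory \cite{MPT}.

\begin{Lemma}\label{le:hirota}
Let $\Gamma$ be a Hankel operator of trace class, let $-1<a<1$, and write $\tau_n$
for $\tau_{\Gamma W_a^n}$. Then, for $n\geq1$,
\begin{equation*}
	2\,\tau_n(\zeta)\tau_n(-\zeta)
	=\tau_{n-1}(\zeta)\tau_{n+1}(-\zeta)+\tau_{n-1}(-\zeta)\tau_{n+1}(\zeta).
\end{equation*}
\end{Lemma}

\begin{proof}
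We may assume that $n=1$ and that $\zeta$ is small. Let $e=k_a/\norm{k_a}$, which
spans $\ker W_a^*$. We have $\Gamma W_a^2=W_a^*\Gamma W_a$ and
$(\Gamma W_a)^2=W_a^*\Gamma^2W_a$. Applying \eqref{eq:compress} to $\Gamma$ and to
$\Gamma^2$ gives
\begin{align*}
	\tau_2(\zeta)&=\tau_0(\zeta)\inner{(I-\zeta\Gamma)^{-1}e,e},\\
	\tau_1(\zeta)\tau_1(-\zeta)
	&=\tau_0(\zeta)\tau_0(-\zeta)\inner{(I-\zeta^2\Gamma^2)^{-1}e,e}.
\end{align*}
Now use
$2(I-\zeta^2\Gamma^2)^{-1}=(I-\zeta\Gamma)^{-1}+(I+\zeta\Gamma)^{-1}$.
\end{proof}

Let $\mathcal{E}$ be the class of Hankel operators $\Gamma$ that have finite
spectrum and satisfy $s_n(\Gamma)=O(q^n)$ for some $q<1$. The main step is to show
that this class is stable under the operators $W_a$.

\begin{Lemma}\label{le:walk}
If $\Gamma$ belongs to $\mathcal{E}$ and $-1<a<1$, then $\Gamma W_a$ belongs to
$\mathcal{E}$.
\end{Lemma}

\begin{proof}
We have $s_j(\Gamma W_a^n)\leq s_j(\Gamma)$, so only the spectrum is in question.
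For $n\geq0$ and real $t$, put
\begin{equation*}
	\nu_n(t)=\sum_j\log^+\big(e^t|\lambda_j(\Gamma W_a^n)|\big).
\end{equation*}
By Jensen's formula, $\nu_n(t)$ is the mean of $\log|\tau_n|$ over the circle
$|\zeta|=e^t$. Below, $C$ denotes constants that depend only on $\Gamma$.
Inequality \eqref{eq:weyl} and the finiteness of the spectrum of $\Gamma$ give,
respectively,
\begin{equation}\label{eq:bounds}
	\nu_n(t)\leq C(1+t^2)\quad(n\geq0),\qquad\qquad \nu_0(t)\leq C(1+|t|).
\end{equation}

Let $X$ be a random variable with the logistic density $e^x/(1+e^x)^2$. It has
mean zero and finite variance $\sigma^2$, and $\E\,(t+X)^+=\log(1+e^t)$. Hence, for
$|\zeta|=e^t$,
\begin{equation*}
	\log|\tau_n(\zeta)|\leq\sum_j\log\big(1+e^t|\lambda_j(\Gamma W_a^n)|\big)
	=\E\,\nu_n(t+X).
\end{equation*}
Use this to bound the right side of the identity in Lemma~\ref{le:hirota}. Taking
logarithms and averaging over the circle, we obtain
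\begin{equation}\label{eq:submean}
	\nu_n(t)\leq\tfrac12\,\E\big[\nu_{n-1}(t+X)+\nu_{n+1}(t+X)\big],\qquad n\geq1.
\end{equation}

Let $(n_k)$ be a simple random walk with $n_0=1$, and let $\rho$ be the first time
at which it reaches $0$. By the reflection principle,
$\mathbb{P}(\rho>k)\leq Ck^{-1/2}$. Let $Z_k$ be the partial sums of a sequence of
independent copies of $X$ that is also independent of the walk. Iterating
\eqref{eq:submean} $k$ times, and stopping at time $\rho$, gives
\begin{equation*}
	\nu_1(t)\leq\E\big[\nu_0(t+Z_\rho);\,\rho\leq k\big]
	+\E\big[\nu_{n_k}(t+Z_k);\,\rho>k\big].
\end{equation*}
Conditionally on the walk, $Z_j$ has mean zero and variance $j\sigma^2$. Thus
\eqref{eq:bounds} yields
\begin{equation*}
	\nu_1(t)\leq C\big(1+|t|+\sqrt k\big)+Ck^{-1/2}\big(1+t^2+k\big).
\end{equation*}
For $t\geq1$, take $k=\lceil t^2\rceil$ to get $\nu_1(t)\leq Ct$. As $t\to\infty$,
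the quotient $\nu_1(t)/t$ tends to the number of nonzero eigenvalues of
$\Gamma W_a$. That number is therefore finite.
\end{proof}

\begin{Theorem}\label{th:exp}
Let $\Gamma$ be a Hankel operator with $s_n(\Gamma)=O(q^n)$ for some $q<1$. If the
spectrum of $\Gamma$ is finite, then $\Gamma$ has finite rank. If $\Gamma$ is
quasinilpotent, then $\Gamma=0$.
\end{Theorem}

\begin{proof}
The function $\tau=\tau_\Gamma$ is a polynomial, say of degree $d$. For $a,b$ in
$(-1,1)$, consider the entire function
\begin{equation*}
	g_{ab}(\zeta)=\tau(\zeta)\inner{(I-\zeta\Gamma)^{-1}k_a,k_b}.
\end{equation*}
Since $\Gamma$ is a symmetric matrix and $k_a,k_b$ have real coefficients,
$g_{ab}=g_{ba}$.

By Lemma~\ref{le:walk}, the determinants $\tau_{\Gamma W_a^2}$ and
$\tau_{\Gamma W_a^2W_b^2}$ are polynomials. Formula \eqref{eq:compress} with
$W=W_a$ shows that $g_{aa}$ is a polynomial. For $a\neq b$, apply it with
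$W=W_aW_b$, for which $\ran P$ is spanned by $k_a$ and $k_b$. We find that
$g_{aa}g_{bb}-g_{ab}^2$ is a constant multiple of
$\tau\cdot\tau_{\Gamma W_a^2W_b^2}$. Hence $g_{ab}^2$ is a polynomial, and so is
the entire function $g_{ab}$.

Let $p(\lambda)=\lambda^d\tau(1/\lambda)$, a polynomial with $p(0)\neq0$. For
$m\geq0$, the coefficient of $\zeta^{m+d}$ in $g_{ab}$ is
\begin{equation*}
	\inner{\Gamma^mp(\Gamma)k_a,k_b}=\big(\Gamma^mp(\Gamma)k_a\big)(b).
\end{equation*}
For each pair $a,b$, this vanishes when $m$ is large. Fix $a$. A single $m\geq1$
then works for uncountably many $b$, which forces $\Gamma^mp(\Gamma)k_a=0$. By
Lemma~\ref{le:power}, $\Gamma p(\Gamma)k_a=0$. The vectors $k_a$ have dense span, so
$p(\Gamma)\Gamma=0$.

Since $p(\Gamma)$ is a nonzero scalar plus a compact operator, its kernel is
finite-dimensional. Thus $\Gamma$ has finite rank. If $\Gamma$ is quasinilpotent,
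then $p=1$ and $\Gamma=0$.
\end{proof}

\begin{Example}
Suppose that $f(z)=\sum c_nz^n$ is analytic in a neighborhood of the closed disk.
Keeping only the first $n-1$ rows of $\Gamma=(c_{j+k})$ shows that
$s_n(\Gamma)=O(q^n)$ for some $q<1$. By Kronecker's theorem, $\Gamma$ has finite
rank only if $f$ is rational. For every other such $f$, Theorem~\ref{th:exp} shows
that $\Gamma$ has infinitely many distinct eigenvalues.
\end{Example}

\section{Open questions}

Theorem~\ref{th:small} permits the decay $\exp(-n^\gamma)$ for $\gamma<\frac12$,
and Theorem~\ref{th:exp} rules it out for $\gamma\geq1$. Neither argument reaches
the exponents in between.

\begin{Question}
Must the singular values of a nonzero quasinilpotent Hankel operator satisfy
$\sum n^{-2}\log^2s_n(\Gamma)<\infty$? In other words, is \eqref{eq:condition}
necessary as well as sufficient?
\end{Question}

The last example excludes analytic symbols, but not smooth ones.

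\begin{Question}
Is there a nonzero quasinilpotent Hankel matrix $(c_{j+k})$ with $c_n=O(n^{-m})$
for every $m$?
\end{Question}

Theorem~\ref{th:exp} shows that the approximation in Corollary~\ref{co:modulus}
cannot always be replaced by equality. We know of no such obstruction outside the
compact operators.

\begin{Question}
If $\Gamma$ is a noncompact Hankel operator, is $|\Gamma|$ unitarily equivalent to
the modulus of a quasinilpotent Hankel operator?
\end{Question}

\begin{thebibliography}{99}

\bibitem{Abakumov}
E.~V. Abakumov, \emph{The inverse spectral problem for Hankel operators of finite
rank}, Zap. Nauchn. Sem. POMI \textbf{217} (1994), 5--15.

\bibitem{GLT}
S.~R. Garcia, B.~Lutz, and D.~Timotin, \emph{Two remarks about nilpotent operators
of order two}, Proc. Amer. Math. Soc. \textbf{142} (2014), 1749--1756.

\bibitem{Gasymov}
M.~G. Gasymov, \emph{Spectral analysis of a class of second-order non-self-adjoint
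differential operators}, Funct. Anal. Appl. \textbf{14} (1980), 11--15.

\bibitem{GK}
I.~C. Gohberg and M.~G. Kre\u{\i}n, \emph{Introduction to the theory of linear
nonselfadjoint operators}, Transl. Math. Monogr., vol.~18, Amer. Math. Soc.,
Providence, RI, 1969.

\bibitem{MAT}
R.~A. Mart\'inez-Avenda\~no and S.~R. Treil, \emph{An inverse spectral problem for
Hankel operators}, J. Operator Theory \textbf{48} (2002), 83--93.

\bibitem{Meg}
A.~V. Megretskii, \emph{A quasinilpotent Hankel operator}, Algebra i Analiz
\textbf{2} (1990), no.~4, 201--212.

\bibitem{MPT}
A.~V. Megretskii, V.~V. Peller, and S.~R. Treil, \emph{The inverse spectral problem
for self-adjoint Hankel operators}, Acta Math. \textbf{174} (1995), 241--309.

\bibitem{Peller}
V.~V. Peller, \emph{Hankel operators and their applications}, Springer Monographs
in Mathematics, Springer, New York, 2003.

\bibitem{Power}
S.~C. Power, \emph{Quasinilpotent Hankel operators}, Linear and complex analysis
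problem book, Lecture Notes in Math., vol.~1043, Springer, Berlin, 1984.

\bibitem{Treil}
S.~R. Treil, \emph{An inverse spectral problem for the modulus of the Hankel
operator, and balanced realizations}, Algebra i Analiz \textbf{2} (1990), no.~2,
158--182.

\bibitem{Widom}
H.~Widom, \emph{Hankel matrices}, Trans. Amer. Math. Soc. \textbf{121} (1966),
1--35.

\bibitem{Yafaev}
D.~R. Yafaev, \emph{Quasi-diagonalization of Hankel operators}, J. Anal. Math.
\textbf{133} (2017), 133--182.

\end{thebibliography}

\end{document}
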